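# The discrepancy of convex sets in three dimensions is of order √N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for every $N$ there are $N$ points in $[0,1]^3$ whose discrepancy with respect to all convex sets is $O(\sqrt N)$. This matches Schmidt's lower bound of 1975, so the order of the minimal isotropic discrepancy is now known in every dimension $d\ge3$. In the plane we improve Beck's bound $N^{1/3}(\log N)^4$ to $N^{1/3}(\log N)^{4/3}$.

## 1. Introduction

The minimal isotropic discrepancy is
$$\operatorname{disc}_d(N)=\inf_{P}\ \sup_K\ \big|\#(P\cap K)-N|K|\big|,$$
where $P$ ranges over the $N$-point subsets of $[0,1]^d$ and $K$ over the convex subsets.

**Known results.** Schmidt [13] proved that $\operatorname{disc}_d(N)\ge c_dN^{1-2/(d+1)}$. Stute [15] for $d\ge3$, and Beck [1] for $d=2$, showed that this is sharp up to powers of $\log N$; see also [5, 11]. To my knowledge, the best previous upper bounds are as follows.

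- For $d\ge4$, independent uniform points attain Schmidt's bound (Kur, Dagan and Rakhlin [10]; see also Han [7]).
- For $d=3$, Stute obtained $\sqrt N(\log N)^{3/2}$, and chaining gives $\sqrt N\log N$ (see [10, Lemma 1]). Independent points cannot attain Schmidt's bound: Dudley [6] showed that their discrepancy is at least $\sqrt N(\log N)^{1/2-o(1)}$.
- For $d=2$, Beck obtained $N^{1/3}(\log N)^4$.

**New results.**

**Theorem 1.** $\operatorname{disc}_3(N)=O(\sqrt N)$. Consequently $\operatorname{disc}_d(N)\asymp_d N^{1-2/(d+1)}$ for every $d\geq 3$.

**Theorem 2.** $\operatorname{disc}_2(N)=O\big(N^{1/3}(\log N)^{4/3}\big)$.

The exact order in the plane remains open. Both constructions are random, and the constants are not optimized.

**A related construction.** Kiderlen and Pausinger [8] improved the mean $L_2$-discrepancy of jittered sampling for anchored boxes by tilting the wall between two grid cells about its midpoint. This preserves volumes, and the local gains from many tilts add up. The tilts in our construction resemble this move.

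**The idea.** We fill the cubes of a grid with independent random lattices. A lattice counts a typical thin slab with only a polylogarithmic error, a phenomenon known from [2, 3]. It has rare resonant directions, however, which a convex surface can exploit at each of $\log N$ scales. We therefore tilt all grid walls by small random angles, on about $\log\log N$ nested grids, and carry the points along. The tilts break up the resonances and make the errors at the different scales summable.

**Conventions.** Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute, and $N$ is large. It suffices to consider compact $K$. We write $x^{(i)}$ for $x$ with its $i$th coordinate deleted, and $B(y,r)$ for a closed disc.

## 2. Tools

We use three standard results.

**(E) Entropy** (Bronshtein [4]). A class of uniformly bounded, uniformly Lipschitz convex functions on a fixed cube in $\mathbb R^n$ contains an $\eta$-net for the supremum norm of size $\exp(O(\eta^{-n/2}))$.

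**(L) Random lattices** (Siegel [14], Rogers [12]). Let $\Lambda\subset\mathbb R^3$ be a Haar-random lattice of covolume $1/N$, so that its dual $\Lambda^*$ is Haar-random of covolume $N$. For $0\le c\in L^1\cap L^2$, the sum $N\sum_{\xi\in\Lambda^*\setminus0}c(\xi)$ has mean $\int c$ and variance $O(N\int c^2)$.

**(C) Concentration** (Chernoff, Hoeffding). If $Z_1,\dots,Z_n\in[0,M]$ are independent with sum $Z$, then each of the inequalities
$$Z\le2\,\mathbb EZ+Mt,\qquad Z\le\mathbb EZ+M\sqrt{nt}$$
fails with probability at most $e^{-t}$.

**Lemma 1.** Let $K\subset\mathbb R^d$ be nonempty, compact and convex, with $d\in\{2,3\}$. Then $1_K$ is a signed sum of at most $3^6$ indicators of sets of the form $\mathbb R^d$ or $\{\pm x_i\ge f(x^{(i)})\}$, where $f$ is convex and $|f(y)-f(z)|\le\|y-z\|_1$.

*Proof.* For a convex set $E$ and a vector $w$,
$$1_E=1_{E+\mathbb R_+w}+1_{E-\mathbb R_+w}-1_{E+\mathbb Rw},$$
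as one checks on each line parallel to $w$. Apply this successively with $w=e_i\pm e_j$, $i<j$. Each resulting set is a closed convex set $K+\Gamma$, where $\Gamma$ is a polyhedral cone containing $w$ or $-w$ for each such $w$. Hence each form $\nu_i\pm\nu_j$ has constant weak sign on the polar cone $\Gamma^\circ$.

If $\Gamma^\circ=\{0\}$, the set is $\mathbb R^d$. Otherwise take $\nu^*$ in the relative interior of $\Gamma^\circ$, and choose $i$ and a sign $\varsigma$ with $\varsigma\nu_i^*=\|\nu^*\|_\infty$. The forms $\varsigma\nu_i\pm\nu_j$ ($j\ne i$) are nonnegative at $\nu^*$, hence on $\Gamma^\circ$. So every outer normal $\nu$ of $K+\Gamma$ satisfies $\varsigma\nu_i=\|\nu\|_\infty$, which gives the stated form. ∎

Let $\mathcal F$ be the class of smooth convex $f:\mathbb R^2\to\mathbb R$ with $\nabla f\in[-1,1]^2$ and $|f(0)|\le10$. Norms and nets in $\mathcal F$ refer to the supremum norm on $[-5,5]^2$. Put $\operatorname{osc}_f(y,r)=\operatorname{diam}\nabla f(B(y,r))$.

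**Lemma 2.** Let $f,g\in\mathcal F$ and $0<\ell\le\tau\le\sigma\le1$, and let $Y\subset[-2,2]^2$ be $\ell$-separated.

(a) $\sum_{y\in Y}\operatorname{osc}_g(y,\tau)\lesssim\tau\ell^{-2}$.

(b) If $\|f-g\|\le\sigma\tau$ and $y\in[-3,3]^2$, then $\nabla f(y)$ lies within $6\sigma$ of $\nabla g(B(y,\tau))$.

(c) If $n_y$ is the size of a $\sigma$-separated subset of $\nabla g(B(y,2\tau))$, then $\sum_{y\in Y:\,n_y\ge2}n_y\lesssim(\tau/\sigma)\ell^{-2}$.

*Proof.* (a) Let $\bar g\ge0$ be $g$ minus its tangent plane at $y$. By convexity, $|\nabla\bar g|\le r^{-1}\sup_{B(y,2r)}\bar g$ on $B(y,r)$. By subharmonicity, this supremum is at most three times the mean of $\bar g$ on $\partial B(y,4r)$. On that circle, $\bar g$ is at most $4r$ times its normal derivative. The divergence theorem gives
$$\operatorname{osc}_g(y,r)\lesssim r^{-1}\int_{B(y,4r)}\Delta g.\tag{1}$$
The discs $B(y,8\tau)$, $y\in Y$, have overlap $O(\tau^2/\ell^2)$, and $\int\Delta g\lesssim1$ over any fixed disc. This proves (a).

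(b) This is the usual Brøndsted–Rockafellar argument. The function
$$z\mapsto g(z)-f(y)-\nabla f(y)\cdot(z-y)+3(\sigma/\tau)|z-y|^2$$
is at most $\sigma\tau$ at $y$ and at least $2\sigma\tau$ on $\partial B(y,\tau)$. So it has an interior critical point $z$, and there $|\nabla g(z)-\nabla f(y)|\le6\sigma$.

(c) The map $z\mapsto\nabla g(z)+(\sigma/\tau)z$ is a diffeomorphism of $\mathbb R^2$ whose inverse is $(\tau/\sigma)$-Lipschitz. Hence the image of $B(y,5\tau)$ contains the $\sigma$-neighbourhood of $\nabla g(B(y,2\tau))+(\sigma/\tau)y$. Comparing areas,
$$n_y\lesssim1+\frac1{\sigma\tau}\int_{B(y,8\tau)}\Delta g+\frac1{\sigma^2}\int_{B(y,8\tau)}\det\nabla^2g.$$
If $n_y\ge2$, the middle term is $\gtrsim1$ by (1), so the first term can be dropped. Now sum over $y$, using $\int_{\mathbb R^2}\det\nabla^2g\le4$. ∎

## 3. The construction

Put $h=(\lceil N^{1/4}\rceil/N)^{1/3}$. Then $Nh^3$ is an integer and $h^{-2}\asymp\sqrt N$. For $j\ge0$ let
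$$A_j=2^{2^j},\qquad \ell_j=A_jh,\qquad s_j=A_j^{100}h,$$
and let $J$ be the largest index with $A_J^{1000}\le1/h$. Thus $A_J^{2000}>1/h$.

A *$j$-cube* or *$j$-square* is a half-open cube or square of the grid of side $\ell_j$. A *cell* is a $0$-cube. Let $U$ be the union of the $J$-cubes contained in $[-2,2]^3$.

**Lattices.** For each $J$-cube $Q\subset U$ take a Haar-random lattice $\Lambda_Q$ of covolume $1/N$, conditioned on having a fundamental parallelepiped of diameter at most $C_0N^{-1/3}$. The constant $C_0$ is chosen so that this event has probability at least $1/2$. The conditioning thus at most doubles the mean of a nonnegative variable. A smaller cube inherits the lattice of the $J$-cube containing it.

Put $X=\bigcup_Q(\Lambda_Q\cap Q)$. For a function $g$ supported in $U$, define the *deficit*
$$D(g)=N\int g-\sum_{x\in X}g(x).$$
Counting the fundamental parallelepipeds that meet $\partial K$ gives
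$$|D(1_K)|\lesssim N^{2/3}h^2\asymp h^{-2/3}\quad\text{for every convex subset $K$ of a cell.}\tag{2}$$

Let $X'$ be obtained from $X$ by adding or deleting $|D(1_Q)|$ points in each $J$-cube $Q$, so that $Q$ contains exactly $N|Q|$ points.

**Tilts.** For $i\in\{1,2,3\}$, $0\le j\le J$, and each $j$-square $S$ with centre $c_S$, choose $\beta_{i,S}$ uniformly in $[-s_j,s_j]^2$. All lattices and all these slopes are independent. Define
$$v_i(x)=\sum_{j=0}^J\beta_{i,S_j}\cdot\big(x^{(i)}-c_{S_j}\big),\qquad Tx=x+v(x),$$
where $S_j$ is the $j$-square containing $x^{(i)}$.

The map $T$ is affine on each cell, and $v_i$ does not depend on $x_i$. We have $|v|\lesssim\rho:=s_J\ell_J=o(h)$, and $|\nabla v|\lesssim s_J=o(1)$ on each cell. Up to $O(\sqrt N)$ points, our point set will be $T(X')\cap[0,1]^3$.

**Lemma 3.** For all choices of the slopes and every compact convex $K\subset[0,1]^3$, we have $N\big||T^{-1}K|-|K|\big|\lesssim h^{-2}$.

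*Proof.* Let $q=I_1\times I_2\times I_3$ be a cell, and let $T_q=\mathrm{id}+v^q$ be the affine map that agrees with $T$ on $q$. The matrix $\nabla v^q$ has zero diagonal and entries $O(\rho/h)$. Hence $\det T_q=1+O(\rho^2/h^2)$, and on the concentric cube $3q$ we have $T_q^{-1}y=y-v^q(y)+O(\rho^2/h)$.

So on $3q$, outside a set of volume $O(\rho^2h)$, the indicator of $T_qq$ equals $\prod_i1_{I_i}(y_i-v_i^q(y))$. The $i$th factor differs from $1_{I_i}(y_i)$ only when $y_i$ is within $O(\rho)$ of an endpoint of $I_i$. Expanding the product gives $\|1_{T_qq}-1_q-Z_q\|_1\lesssim\rho^2h$, where
$$Z_q(y)=\sum_i\big[1_{I_i}(y_i-v_i(y))-1_{I_i}(y_i)\big]\prod_{j\ne i}1_{I_j}(y_j).$$
Because $v_i$ does not depend on $y_i$, we have $\int Z_q=0$ and $\sum_qZ_q=0$. Now
$$|q\cap T^{-1}K|=|q\cap K|+\int_KZ_q+O(\rho^2h),$$
and the error vanishes unless $3q$ meets $\partial K$. There are $O(h^{-2})$ such cells. Summing over $q$ gives the bound $N\rho^2/h\asymp A_J^{202}/h\le h^{-2}$. ∎

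## 4. Lattice points in a slab

In this section fix $\varepsilon\lesssim\ell$ and $V\ge2$ with $V\asymp N\varepsilon\ell^2$. For a unit vector $\nu$ put $r_i=\varepsilon+\ell|\nu\times e_i|$ and
$$\Omega(\xi)=\prod_{i=1}^3\frac{r_i}{(1+r_i|\xi_i|)(1+r_i|\xi_i|/V)},\qquad H(\xi)=\frac{\varepsilon\ell^2}{(1+\varepsilon|\xi\cdot\nu|+\ell|\xi\times\nu|)^4},$$
$$G_\nu(\xi)=\min\Big\{(\Omega*H)(\xi),\ \frac{\varepsilon\ell^2}{(1+\ell|\xi\times\nu|/V)^4}\Big\}.\tag{3}$$
Then $\int G_\nu\le\int\Omega\int H\lesssim\log^3V$. For a lattice $\Lambda$ of covolume $1/N$ and $u\in\mathbb R^2$, define
$$F(\Lambda,u)=1+N\sum_{\xi\in\Lambda^*\setminus0}G_\nu(\xi),\qquad \nu=\frac{(u,1)}{|(u,1)|}.$$
By (L), our random lattices satisfy
$$\mathbb E\,F(\Lambda,u)\lesssim\log^3V.\tag{4}$$

**Lemma 4.** Let $\varphi$ be a fixed smooth compactly supported function on $\mathbb R$, let $R$ be an axis-parallel cube of side at most $\ell$, and let $u\in[-2,2]^2$. Suppose $a$ and $w$ are affine functions such that

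- $\nabla a=t(u,1)+O(\varepsilon/\ell)$ for some $t$ with $|t|\asymp1$;
- $|w|\lesssim1$ on $R$, and $|\nabla w|\lesssim1/\ell$.

Then $g=w\,\varphi(a/\varepsilon)$ satisfies
$$\Big|N\int_Rg-\sum_{x\in\Lambda\cap R}g(x)\Big|\lesssim F(\Lambda,u).$$

*Proof.* Multiply $g$ by a smooth cutoff at scale $\ell$ that equals $1$ on $R$. If space is rescaled by $1/\varepsilon$ along $\nu$ and by $1/\ell$ along $\nu^\perp$, then $g$ has support of bounded diameter and bounded derivatives up to order four. We use only this property. Any such function is a difference of two nonnegative ones with the same property, so assume $g\ge0$. We have $|\hat g|\lesssim H$.

On the support of $g$ the coordinate $x_i$ varies by $O(r_i)$. We may therefore replace $R$ by a box with sides $O(r_i)$. Shrink or enlarge the $i$th side by $r_i/V$ at both ends, and mollify at that scale. This gives smooth product functions $0\le\omega^-\le1_R\le\omega^+\le1$ with $|\widehat{\omega^\pm}|\lesssim\Omega$.

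After the rescaling, $\omega^+-\omega^-$ is supported in six slabs of width $O(1/V)$. Hence $N\int(\omega^+-\omega^-)g\lesssim1$. By Poisson summation, it remains to show that $|\widehat{\omega^\pm g}|\lesssim G_\nu$.

The bound by $\Omega*H$ is immediate. For the other bound in (3), a unit vector $z\perp\nu$ has $|z_i|\le|\nu\times e_i|\le r_i/\ell$. Hence $|\partial_z^4(\omega^\pm g)|\lesssim(V/\ell)^4$. Integrate by parts along the projection of $\xi$ to $\nu^\perp$. ∎

The next lemma shows that, for most lattices, a small random tilt already achieves the average (4).

**Lemma 5.** Let $V^8\varepsilon/\ell\le s\le1$, and let $\beta$ be uniform in $[-s,s]^2$. For a sufficiently large constant $C_1$, the function
$$\Psi(\Lambda,u)=\Big(\mathbb E_\beta\min\{V,F(\Lambda,u+\beta)\}-C_1\log^3V\Big)_+$$
takes values in $[0,V]$, is $O(V/s)$-Lipschitz in $u$, and satisfies $\mathbb E_\Lambda\Psi(\Lambda,u)\lesssim V^{-2}$ for $u\in[-2,2]^2$.

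*Proof.* The first two claims hold because we average a function with values in $[0,V]$ over a square of side $2s$. For the third we may use the unconditioned Haar measure.

Let $c(\xi)=\mathbb E_\beta G_\nu(\xi)$, where $\nu$ is the direction of $(u+\beta,1)$. Split $N\sum_{\xi\ne0}c(\xi)=S_1+S_2$ according to whether $|\xi|\le t$ or $|\xi|>t$, where $t=1/(\varepsilon V^4)$. By (3),
$$\mathbb ES_1\lesssim\varepsilon\ell^2\cdot t\cdot(V/\ell)^2=V^{-2}.$$
The direction $\nu$ has density $O(s^{-2})$ on the sphere. So for $|\xi|>t$, (3) gives
$$Nc(\xi)\lesssim V\Big(\frac V{s\ell t}\Big)^2=V^{11}\Big(\frac{\varepsilon}{s\ell}\Big)^2\le V^{-5}.$$
By (L), $\mathbb ES_2\lesssim\log^3V$ and $\operatorname{Var}S_2\lesssim V^{-5}\log^3V\lesssim V^{-4}$. For large $C_1$ we have $\Psi\le S_1+|S_2-\mathbb ES_2|$, and the claim follows. ∎

## 5. The estimate at one scale

Write $x=(x',x_3)$, and write $(y_Q,z_Q)\in\mathbb R^2\times\mathbb R$ for the centre of a cube $Q$. For $f\in\mathcal F$ and a choice of sign, put
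$$d(x)=\pm\big[(Tx)_3-f((Tx)')\big].$$
On each cell $q$ define the affine function
$$b(x)=\pm\big[(Tx)_3-f(y_q)-\nabla f(y_q)\cdot((Tx)'-y_q)\big]-\delta_q,\qquad\delta_q=\ell_0\operatorname{osc}_f(y_q,\ell_0).$$
Since $|(Tx)'-y_q|\le\ell_0$ on $q$,
$$d-2\delta_q\le b\le d\quad\text{on }q.\tag{5}$$

**Bands.** Fix an $h$-net of $\mathcal F$, and assign to each $f$ a net element $f^*$ within distance $h$. The *band* $\mathcal Q_k(f)$ consists of the $k$-cubes $Q\subset U$ with $|z_Q-f^*(y_Q)|\le100\ell_k$. The following facts follow from the definition, (5) and (E).

- For each $k$ there are $\exp(O(1/h))$ bands. Each has $O(1)$ cubes above any $k$-square.
- The cubes of $\mathcal Q_k(f)$ lie inside cubes of $\mathcal Q_J(f)$, and $|b|\le110\ell_k$ on them.
- On any other $k$-cube in $U$, the functions $b$ and $d$ have the same constant sign, and $|b|>4\ell_k$.

**Scales.** Fix a smooth nondecreasing $\chi$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Then $\theta(t)=\chi(t)-\chi(t/2)$ is nonnegative and supported in $[1,4]$.

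A *scale* is a number $\varepsilon=2^ih^2\le220\ell_J$ with $i\ge100$ an integer. Its *level* is the largest $k\le J$ with $A_k^{100}h^2\le\varepsilon$. There are $O(\log A_k)$ scales of level $k$. If $k<J$, then $\varepsilon\le h$.

**Proposition 6.** Let $\varepsilon$ be a scale of level $k$. With probability at least $1-(J+2)e^{-1/h}$, for all $f\in\mathcal F$ and both signs,
$$\sum_{Q\in\mathcal Q_k(f)}D\big(1_Q\,\theta(b/\varepsilon)\big)\le\frac{C}{A_kh^2}.$$

The estimate is one-sided. This matters because the deficit of a nonnegative function is at most $N$ times its integral, however resonant the lattice is.

*Proof.* Put
$$A=A_k,\quad\ell=\ell_k,\quad V=\frac{A^2\varepsilon}{h^2}\asymp N\varepsilon\ell^2,\quad\sigma=\frac{\varepsilon}{A^3\ell}=\frac{Vh}{A^6},\quad\tau=\frac{\sigma}{A^3}.$$
Then $V\ge A^{102}$, $\log V\lesssim\log A$, and $2\ell\le\tau\le\sigma\le1$.

Let $\tilde v$ consist of the terms of $v$ with $j\ge k$, and put $\tilde T=\mathrm{id}+\tilde v$. This map is affine on each $k$-cube. The omitted terms have gradient $O(A^{50}h)=O(\sigma)$ and size $O(\sigma\ell)$.

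For a $k$-cube $Q$ and $p\in[-1,1]^2$, let $\gamma=(-p,1)-p_1\nabla\tilde v_1-p_2\nabla\tilde v_2$ on $Q$. Define
$$u_Q(p)=\frac{(\gamma_1,\gamma_2)}{\gamma_3}+\sum_{j=k}^J\beta_{3,S_j},$$
where $S_j$ is the $j$-square containing $y_Q$. The first term is $O(1)$-Lipschitz in $p$ and does not involve $v_3$. Since $\gamma_3=1+O(s_J)$ and $s_J^2\le h\le\sigma$,
$$\nabla\big[(-p,1)\cdot\tilde Tx\big]=\gamma_3\,(u_Q(p),1)+O(\sigma)\quad\text{on }Q.\tag{6}$$

**Step 1: a bound for each cube.** Fix a $\sigma\tau$-net of $\mathcal F$, and choose $g$ in it with $\|f-g\|\le\sigma\tau$. Let $\Pi_Q$ be a maximal $\sigma$-separated subset of $\nabla g(B(y_Q,2\tau))$, depending only on $g$ and $Q$. Put $n_Q=|\Pi_Q|$. Let $\kappa_Q=1$ if $n_Q=1$, and $\kappa_Q=A^3$ otherwise. By Lemma 2(b),
$$\operatorname{dist}(\nabla f(y),\Pi_Q)\le7\sigma\quad\text{for }y\in B(y_Q,2\ell).\tag{7}$$
By Lemma 2(c), every band $\mathcal Q$ of $k$-cubes satisfies
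$$\sum_{Q\in\mathcal Q}\kappa_Qn_Q\lesssim\ell^{-2}.\tag{8}$$
Put $M=\min\{V,A^3h^{-2/3}\}$. We claim that
$$D\big(1_Q\theta(b/\varepsilon)\big)\le CY_Q,\qquad Y_Q:=\min\Big\{M,\ \kappa_Q\sum_{p\in\Pi_Q}F(\Lambda_Q,u_Q(p))\Big\}.\tag{9}$$

Along a vertical line, $b=\pm x_3+\text{const}+o(h)$, and $b$ has slope $\pm1+o(1)$ in each cell. So the line meets $\{\varepsilon\le b\le4\varepsilon\}$ in length $O(\varepsilon)$. The deficit is therefore at most $N\int_Q\theta(b/\varepsilon)\lesssim V$.

Next, $\theta(b/\varepsilon)=\int\theta'(t)1_{\{b>\varepsilon t\}}\,dt$. Applying (2) in each of the at most $A^3$ cells of $Q$ gives the bound $O(A^3h^{-2/3})$.

By (6) and (7), on each cell of $Q$ we have $\nabla b=\pm\gamma_3(u_Q(p),1)+O(\sigma)$ for some $p\in\Pi_Q$. Applying Lemma 4 cell by cell completes the proof of (9) when $n_Q\ge2$.

Now suppose $\Pi_Q=\{p\}$. The function
$$a(x)=\pm\big[(\tilde Tx)_3-f(y_Q)-p\cdot((\tilde Tx)'-y_Q)\big]$$
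is affine on $Q$. By (7), on each cell $q\subset Q$ the affine function $\zeta=b-a$ satisfies $|\zeta|\lesssim\sigma\ell=A^{-3}\varepsilon$ and $|\nabla\zeta|\lesssim\sigma=A^{-3}\varepsilon/\ell$. Write
$$1_Q\theta(b/\varepsilon)=1_Q\theta(a/\varepsilon)+\sum_{q\subset Q}\int_0^11_q\,\frac\zeta\varepsilon\,\theta'\Big(\frac{a+t\zeta}\varepsilon\Big)dt.$$
With $F=F(\Lambda_Q,u_Q(p))$, Lemma 4 bounds the deficit of the first term by $O(F)$ and that of each cell term by $O(A^{-3}F)$. This proves (9).

**Step 2: concentration.** The sum $\sum_{Q\in\mathcal Q}Y_Q$ depends on $f$ only through the pair $(\mathcal Q,g)$. By (E) there are $\exp(O(\mathcal E))$ such pairs, where
$$\mathcal E=\frac1{\sigma\tau}+\frac1h=\frac{A^{15}}{V^2h^2}+\frac1h.$$
Put $m=k+5$, so that $A_m=A^{32}$.

- If $m>J$, condition on all slopes, and group the cubes by the $J$-cube containing them.
- If $m\le J$, condition on everything except the slopes $\beta_{3,S}$ of the $m$-squares $S$, and group the cubes by the $m$-square containing $y_Q$.

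Denote the conditional expectation by $\mathbb E'$. In both cases the group sums are conditionally independent, and each group has $O(A^{64})$ cubes of the band. By (C) and a union bound, with probability at least $1-e^{-1/h}$ all pairs satisfy
$$\sum_{Q\in\mathcal Q}Y_Q\lesssim\sum_{Q\in\mathcal Q}\mathbb E'Y_Q+A^{64}M\mathcal E.$$
The last term is at most $A^{79}V^{-1}h^{-2}+A^{67}h^{-5/3}\lesssim A^{-1}h^{-2}$. Since also $\ell^{-2}\log^3V\lesssim A^{-1}h^{-2}$, it suffices to prove
$$\sum_{Q\in\mathcal Q_k(f)}\mathbb E'Y_Q\lesssim\ell^{-2}\log^3V.\tag{10}$$
If $m>J$, this follows from (4) and (8). From now on assume $m\le J$.

**Step 3: averaging over the tilts of level $m$.** Now $V<A^{202}$, so $s_m=A^{3200}h\ge V^{15}h$. As $\varepsilon/\ell\le Vh$, Lemma 5 applies with $s=s_m$. Put $u_Q^*(p)=u_Q(p)-\beta_{3,S_m}$. Then
$$\mathbb E'Y_Q\le\kappa_Q\sum_{p\in\Pi_Q}\big(C_1\log^3V+\Psi(\Lambda_Q,u_Q^*(p))\big).$$

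If $n_Q>V$, we use $Y_Q\le n_Q$ instead. If $n_Q\le V$, the connected set $\nabla g(B(y_Q,2\tau))$ is covered by at most $V$ discs of radius $\sigma$. By (7), every $p\in\Pi_Q$ is then within $O(V\sigma)$ of $\nabla f(y_Q)$. Replacing $p$ by $\nabla f(y_Q)$ changes $\Psi$ by $O(V^2\sigma/s_m)=O(1)$. Also $\kappa_Qn_Q\le V^2$. In both cases,
$$\mathbb E'Y_Q\lesssim\kappa_Qn_Q\log^3V+V^2\,\Psi\big(\Lambda_Q,u_Q^*(\nabla f(y_Q))\big).$$
By (8), estimate (10) follows once we show that, for all bands $\mathcal Q$ and all $f\in\mathcal F$,
$$Z(\mathcal Q,f):=\frac{\ell^2}V\sum_{Q\in\mathcal Q}\Psi\big(\Lambda_Q,u_Q^*(\nabla f(y_Q))\big)\lesssim V^{-3}.\tag{11}$$

**Step 4: averaging over the coarser levels.** Put $Z_m=Z$. For $m<j\le J$, let $Z_j$ be the average of $Z_{j-1}$ over the slopes $\beta_{3,S}$ of all $j$-squares. Let $Z_{J+1}$ be the average of $Z_J$ over the lattices. By Lemma 5, $Z_{J+1}\lesssim V^{-3}$.

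Fix $j$ with $m<j\le J+1$, and put $\alpha=A_{j-1}$ and $\eta=\alpha^{50}h\in[\ell,1]$. Each summand of $Z_{j-1}$ lies in $[0,\ell^2]$ and is an $O(\ell^2/s_{j-1})$-Lipschitz function of $\nabla f(y_Q)$. For $j-1=m$ this is Lemma 5. For $j-1>m$ it holds because the summand has been averaged over translations of $u_Q^*$ in a square of side $2s_{j-1}$. The summands of $Z_j$ inherit both properties.

If $\|f-f_1\|\le\eta^2$, then Lemma 2(a,b), with $\eta$ in place of both $\sigma$ and $\tau$, gives
$$\ell^2\sum_{Q\in\mathcal Q}|\nabla f(y_Q)-\nabla f_1(y_Q)|\lesssim\eta.$$
So replacing $f$ by $f_1$ changes $Z_{j-1}$ and $Z_j$ by $O(\eta/s_{j-1})=O(\alpha^{-50})$.

Fix $\mathcal Q$, fix $f_1$ in an $\eta^2$-net, and condition on all variables except those averaged at stage $j$. Put $\lambda=\ell_{\min(j,J)}\le\alpha^2h$. Grouping the cubes by squares of side $\lambda$ expresses $Z_{j-1}$ as a sum of $O(\lambda^{-2})$ independent terms of size $O(\lambda^2)$, with total mean $Z_j$. By (C), (E) and a union bound, with probability at least $1-e^{-1/h}$ all pairs $(\mathcal Q,f_1)$ satisfy
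$$Z_{j-1}-Z_j\le C\lambda\sqrt{\eta^{-2}+h^{-1}}\lesssim\alpha^{-48}.$$
Hence $Z_{j-1}-Z_j\le CA_{j-1}^{-48}$ for all $\mathcal Q$ and all $f$. Summing over $j$ gives $Z\lesssim V^{-3}+A_m^{-48}$. Since $A_m^{48}=A^{1536}\ge V^3$, this proves (11) and the proposition. ∎

## 6. Proof of Theorem 1

We first bound the effect of passing from $X$ to $X'$. For a $J$-cube $Q$, apply Lemma 4 with $\varepsilon=\ell=\ell_J$, $a=x_3-z_Q$, $w=1$, and $\varphi=1$ on $[-1,1]$. Together with (4), this gives $\mathbb E|D(1_Q)|\lesssim\log^3N$. By (2), $|D(1_Q)|\lesssim A_J^3h^{-2/3}$. So by (C), with probability at least $1-e^{-1/h}$, every band of $J$-cubes satisfies
$$\sum_{Q\in\mathcal Q}|D(1_Q)|\lesssim\ell_J^{-2}\log^3N+A_J^3h^{-5/3}\lesssim h^{-2}.\tag{12}$$

With probability $1-o(1)$, both (12) and Proposition 6 for all $O(\log N)$ scales hold. The same is true with any of the six directions $\pm e_i$ taken as vertical. Fix an outcome for which all these estimates hold.

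Take $f\in\mathcal F$ and a sign. Let $E=\{x\in U:d(x)>0\}$, and let $W$ be the union of the cubes in $\mathcal Q_J(f)$. Every other $J$-cube lies inside $E$ or is disjoint from it. By (12),
$$N|E|-\#(X'\cap E)\le D(1_{E\cap W})+O(h^{-2}).$$

Let $\varepsilon_0=2^{100}h^2$ be the smallest scale. On $W$, the sum over all scales telescopes:
$$\sum_\varepsilon\theta(b/\varepsilon)=\chi(b/\varepsilon_0)\le1_E.$$
By (5), strict inequality occurs only in cells $q\in\mathcal Q_0(f)$, at points where $-2\delta_q<b<2\varepsilon_0$. By Lemma 2(a), these points have total volume
$$\lesssim h^2\sum_{q\in\mathcal Q_0(f)}(\delta_q+\varepsilon_0)\lesssim h^2.$$
For a scale of level $k$, the function $1_W\theta(b/\varepsilon)$ vanishes outside the cubes of $\mathcal Q_k(f)$. Proposition 6 therefore gives
$$D(1_{E\cap W})\le CNh^2+Ch^{-2}\sum_{k\ge0}\frac{\log A_k}{A_k}\lesssim h^{-2}.$$

Define the signed measure
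$$\mu(S)=\#\{x\in X':Tx\in S\}-N|U\cap T^{-1}S|.$$
It is supported in $[-3,3]^3$ and has total mass zero. We have shown that $\mu\{x_3>f(x')\}$ and $\mu\{x_3<f(x')\}$ are both at least $-Ch^{-2}$ for every $f\in\mathcal F$.

Now let $S=\{x_3\ge f(x')\}$ with $f$ as in Lemma 1. If $|f(0)|>9$, then $\mu(S)=0$. Otherwise, mollify and shift $f$ to obtain $f_n\in\mathcal F$ with $f_n<f$ and $f_n\to f$ uniformly. The indicators of $\{x_3>f_n\}$ and $\{x_3<f_n\}$ converge pointwise to those of $S$ and its complement. Both sets thus have measure at least $-Ch^{-2}$, so $|\mu(S)|\lesssim h^{-2}$.

The same holds in all six directions. By Lemmas 1 and 3, every compact convex $K\subset[0,1]^3$ satisfies
$$\#\{x\in X':Tx\in K\}=N|K|+O(\sqrt N).$$
In particular, the multiset $T(X')\cap[0,1]^3$ has $N+O(\sqrt N)$ points. Add or delete $O(\sqrt N)$ points to obtain exactly $N$.

Finally, separate any coincident points by moving them less than $1/N$ within the cube. Comparing $K$ with its inner and outer parallel bodies shows that this costs $O(1)$. ∎

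## 7. Proof of Theorem 2

In the plane we use independent lattices without tilts. Put $L=\log N$, choose a prime $p\asymp N^{1/3}L^{4/3}$, and let $\ell=\sqrt{p/N}$. Then $1/\ell\asymp p/L^2$.

Call $z\in\{1,\dots,p-1\}$ *good* if the lattice $\{(i,j):j\equiv iz\pmod p\}$ has no nonzero vector shorter than $\sqrt p/10$. Each short vector excludes at most one $z$, so at least half of the residues are good.

In each square $Q\subset[-2,2]^2$ of the grid of side $\ell$, place a scaled copy of
$$\{(i/p,\{iz_Q/p\}):0\le i<p\},$$
where the $z_Q$ are independent and uniform among the good residues. This law is symmetric in the two coordinates. Each square contains exactly $N\ell^2$ points. A good lattice has a fundamental parallelogram of diameter $O(\sqrt p)$, so every convex subset of $Q$ has discrepancy $O(\sqrt p)$.

**Half-planes.** Let $\psi(t)=\{t\}-\frac12$. For $0\le t\le1$ we have $1[\{u\}<t]=t+\psi(u-t)-\psi(u)$. Hence the discrepancy in $Q$ of the open region below a line of slope $a\in[-1,1]$ equals
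$$\sum_{i\in I}\Big[\psi\Big(\frac{i(z_Q-a)}p-c\Big)-\psi\Big(\frac{iz_Q}p\Big)\Big]+O(1)\tag{13}$$
for some real $c$ and some interval $I$ of at most $p$ integers. Bounds for the other half-planes of slope $a$ follow by limits and complements.

We use the classical continued fraction estimate (see [9, Ch. 2, §3]). If $q_j$ are the convergent denominators of $\alpha$, then $\psi(i\alpha-c)$ sums to $O(1)$ over any $q_j$ consecutive integers. Remove one element of $I$ and split the rest greedily into such blocks. This uses at most $\min\{p,\|q_j\alpha\|^{-1}\}/q_j$ blocks of length $q_j$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Since $q_{j+2}\ge2q_j$,
$$\Big|\sum_{i\in I}\psi(i\alpha-c)\Big|\lesssim1+\sum_H\frac pH\max_n\frac1{1+p\|n\alpha\|}.\tag{14}$$
Here $H$ runs over the powers of two in $[1,p)$, and $n$ over the integers with $H\le n<\min(2H,p)$.

Put
$$F_H(z,a)=\frac pH\max_n\frac1{1+\big(\operatorname{dist}(n(z-a),p\mathbb Z)-2L\big)_+}.$$
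This majorizes the $H$-term of (14) for $\alpha=(z-a')/p$ whenever $|a'-a|\le L/H$. Since $nz_Q$ takes each residue with probability $O(1/p)$, we have $\mathbb EF_H(z_Q,a)\lesssim L$.

**Convex graphs.** Let $f$ be smooth, convex and $1$-Lipschitz on $\mathbb R$, with $|f(0)|\le10$. By (E), the squares meeting its graph lie in one of $\exp(O(\ell^{-1/2}))$ fixed bands, each with $O(1)$ squares per column. Let $y_Q$ be the abscissa of the centre of $Q$.

Fix $H$. The graph of the monotone function $f'$ over $[-2,2]$ lies in a monotone staircase of $O(1+H/L)$ squares of the grid of side $L/H$. There are $\exp(O(1+H/L))$ such staircases. Given a staircase, let $\Pi_Q$ be the set of lower ordinates of its squares above $y_Q$. Over any band, $\sum_Q|\Pi_Q|\lesssim1/\ell+H/L$.

The variables
$$Y_Q=\min\Big\{\sqrt p,\ \max_{a\in\Pi_Q}F_H(z_Q,a)\Big\}$$
are independent and at most $\min\{\sqrt p,p/H\}$. By (C), with probability $1-o(1)$, all $H$, all bands and all staircases satisfy
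$$\sum_QY_Q\lesssim L\Big(\frac1\ell+\frac HL\Big)+\frac pH\cdot\frac HL+\sqrt{p/\ell}\ \lesssim\ \frac pL+H.$$
The sum of these bounds over $H$ is $O(p)$. The staircase of the zero function handles the second term in (13). Thus any half-planes of slopes $f'(y_Q)$, one in each square of the band, have total absolute discrepancy $O(p)$.

In each such square, replace the open region above or below the graph of $f$ by a half-plane section of slope $f'(y_Q)$ contained in it. The area lost is $O(\ell^2)$ times the increase of $f'$ across the column, hence $O(\ell^2)$ in total. Both regions therefore have deficit at most $O(p+N\ell^2)=O(p)$.

The same argument applies in all four directions $\pm e_i$. The limiting argument of Section 6, Lemma 1, and an adjustment of $O(p)$ points now give $\operatorname{disc}_2(N)\lesssim p$. ∎

## References

1. J. Beck, On the discrepancy of convex plane sets, *Monatsh. Math.* 105 (1988), 91–106.
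2. J. Beck and W. W. L. Chen, Irregularities of point distribution relative to half-planes I, *Mathematika* 40 (1993), 102–126.
3. L. Brandolini, L. Colzani and G. Travaglini, Average decay of Fourier transforms and integer points in polyhedra, *Ark. Mat.* 35 (1997), 253–275.
4. E. M. Bronshtein, ε-entropy of convex sets and functions, *Siberian Math. J.* 17 (1976), 393–398.
5. J. Dick, Applications of geometric discrepancy in numerical analysis and statistics, arXiv:1311.3830.
6. R. M. Dudley, Empirical and Poisson processes on classes of sets or functions too large for central limit theorems, *Z. Wahrsch. Verw. Gebiete* 61 (1982), 355–368.
7. Q. Han, Set structured global empirical risk minimizers are rate optimal in general dimensions, arXiv:1905.12823.
8. M. Kiderlen and F. Pausinger, On a partition with a lower expected $\mathcal L_2$-discrepancy than classical jittered sampling, arXiv:2106.01937.
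9. L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974.
10. G. Kur, Y. Dagan and A. Rakhlin, Optimality of maximum likelihood for log-concave density estimation and bounded convex regression, arXiv:1903.05315.
11. F. Pillichshammer and M. Sonnleitner, A note on isotropic discrepancy and spectral test of lattice point sets, arXiv:1907.06435.
12. C. A. Rogers, Mean values over the space of lattices, *Acta Math.* 94 (1955), 249–287.
13. W. M. Schmidt, Irregularities of distribution IX, *Acta Arith.* 27 (1975), 385–396.
14. C. L. Siegel, A mean value theorem in geometry of numbers, *Ann. of Math.* 46 (1945), 340–347.
15. W. Stute, Convergence rates for the isotrope discrepancy, *Ann. Probab.* 5 (1977), 707–723.
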